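\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\title{A Direct Proof of the Linear Characterization of Random Utility on Limited Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of \cite{turansick2025} that choice data on an arbitrary collection of menus are consistent with random utility exactly when either of two linear programs has a solution. Existing arguments first show that the Block--Marschak polynomials form a flow and then turn the flow into a distribution over preferences. We show that the first step can be skipped. We draw a preference one alternative at a time and verify the resulting distribution by looking at a largest menu where it could be wrong. The argument takes two paragraphs. It does not use Falmagne's theorem, which it proves as a special case. We also give short proofs of Turansick's extension to monotone utilities and of his axiomatization.
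\end{abstract}

\section{Introduction}

The random utility model explains choice frequencies by a distribution over preferences. When every menu is observed, \cite{falmagne1978} shows that such a distribution exists if and only if the Block--Marschak polynomials are non-negative. Most datasets omit some menus. For these, \cite{turansick2025} characterizes the model by two linear programs, one in the missing choice probabilities and one in the Block--Marschak polynomials. This theorem is the basis of his alternative to the test of \cite{kitamura2018}.

The proof in \cite{turansick2025} takes Falmagne's theorem as given. It adds a lemma, known as inflow equals outflow, which converts the requirement that probabilities sum to one into a conservation law for the polynomials. A further induction is needed because the second program imposes one requirement at observed menus and the other at unobserved menus. Falmagne's theorem has its own proof, and the simplest one known to us, due to \cite{fiorini2004}, combines the conservation law with a theorem on network flows.

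In this paper, we prove the theorem without converting either requirement into the other. Both requirements determine the \emph{total} weight at a menu from the weights at larger menus, and both hold for every distribution over preferences. The \emph{relative} weights at each menu can always be matched, by using them as the odds with which the next alternative in a ranking is drawn. At a largest menu where the weights were not matched, both the total and the relative weights would be right, so there is no such menu. This way of drawing a ranking is essentially Falmagne's. Our contribution is the verification, which handles complete and incomplete data at once and does not need to know beforehand that the weights form a flow.

Section \ref{setup} sets out the model and the two programs and reviews the existing proof. Section \ref{newproof} presents our argument and applies it to monotone utilities. Section \ref{axiomatics} treats the axiomatization in \cite{turansick2025}, and Section \ref{discussion} compares the proofs and reviews earlier work. Complete proofs are in the appendix.

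\section{Random Utility and Linear Programs}\label{setup}

\subsection{Model}

Fix a finite nonempty set $X$ of alternatives. A menu is a nonempty subset of $X$, and $\mathcal{X}$ is an arbitrary collection of menus, which we call observed. Functions of a pair $(x,A)$ are defined only for $x \in A$. We write $\mathcal{L}(X)$ for the set of linear orders on $X$. For a distribution $\nu \in \Delta(\mathcal{L}(X))$ and any menu $A$, observed or not, let
\[
p_\nu(x,A)=\nu\big(\{\succ \,:\, x \succ y \text{ for all } y \in A\setminus\{x\}\}\big).
\]

\begin{dfn}
A \textbf{random choice rule} $p$ specifies a probability distribution $p(\cdot,A)$ on $A$ for each $A \in \mathcal{X}$. It is \textbf{stochastically rationalizable} if some $\nu \in \Delta(\mathcal{L}(X))$ satisfies $p(x,A)=p_\nu(x,A)$ whenever $x \in A \in \mathcal{X}$.
\end{dfn}

For two functions $f$ and $q$ on the pairs $x \in A \subseteq X$, the inclusion--exclusion formula states that
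\begin{equation}\label{mobius}
f(x,A)=\sum_{B \supseteq A} q(x,B) \ \ \forall (x,A)
\quad\Longleftrightarrow\quad
q(x,A)=\sum_{B \supseteq A} (-1)^{|B\setminus A|} f(x,B) \ \ \forall (x,A).
\end{equation}
In this case $q$ is the M\"obius inverse of $f$.\footnote{Substituting either formula into the other reduces Equation \ref{mobius} to the fact that $\sum_{A \subseteq B \subseteq C}(-1)^{|B \setminus A|}$ is one if $A=C$ and zero if $A \subsetneq C$.} When $f$ consists of choice probabilities, the values of $q$ are the polynomials of \cite{block1960}.

The first program of \cite{turansick2025} has a variable $\tilde p(x,A)$ for each unobserved menu $A$ and each $x \in A$.
\begin{align}
\sum_{x \in A}\tilde p(x,A)&=1 && \forall \text{ menus } A \notin \mathcal{X} \label{P1}\\
\sum_{\substack{B \supseteq A\\ B \in \mathcal{X}}}(-1)^{|B\setminus A|}p(x,B)+\sum_{\substack{B \supseteq A\\ B \notin \mathcal{X}}}(-1)^{|B\setminus A|}\tilde p(x,B)&\geq 0 && \forall x \in A \subseteq X \label{P2}\\
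\tilde p(x,A)&\geq 0 && \forall x \in A \notin \mathcal{X} \label{P3}
\end{align}
The second has a variable $\tilde q(x,A)$ for every menu $A$ and each $x \in A$.
\begin{align}
\sum_{B \supseteq A}\tilde q(x,B)&=p(x,A) && \forall x \in A \in \mathcal{X} \label{Q1}\\
\sum_{x \in A}\tilde q(x,A)&=\sum_{y \in X\setminus A}\tilde q(y,A\cup\{y\}) && \forall A \notin \mathcal{X},\ \emptyset \subsetneq A \subsetneq X \label{Q2}\\
\sum_{x \in X}\tilde q(x,X)&=1 && \text{if } X \notin \mathcal{X} \label{Q3}\\
\tilde q(x,A)&\geq 0 && \forall x \in A \subseteq X \label{Q4}
\end{align}

\subsection{Current Proof}\label{current}

The difficulty lies in passing from a solution of either program to a distribution over preferences. Think of $q(x,A)$ as the weight on an arc from $A$ to $A\setminus\{x\}$, so that Equation \ref{Q2} equates the outflow and the inflow at $A$. With its cited input unpacked, the existing proof has three steps.
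\begin{enumerate}
\item Show that a function sums to one on every menu if and only if its M\"obius inverse has outflow one at $X$ and equal inflow and outflow at every other menu \citep[Lemma 3.1]{turansick2025}.\footnote{Statement numbers refer to the arXiv version of \cite{turansick2025}.}
\item Show by induction that a solution of Equations \ref{Q1}--\ref{Q4} satisfies these flow equations at observed menus too. It then defines a random choice rule on all menus.
\item Apply Falmagne's theorem to that rule. In the approach of \cite{fiorini2004}, this comes down to the first step together with the theorem that a unit flow on an acyclic network is a convex combination of paths.
\end{enumerate}

\section{New Proof}\label{newproof}

We read a linear order as a process which starts from $X$ and repeatedly deletes the best remaining alternative. The order \emph{visits} a menu $A$ if $A$ is the remaining set at some stage. For $\nu \in \Delta(\mathcal{L}(X))$, let
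\[
q_\nu(x,A)=\nu\big(\{\succ \,:\, \succ \text{ visits } A \text{ and deletes } x \text{ from it}\}\big).
\]
We want to recognize the functions of this form. The following two conditions are those which the programs supply.

\begin{dfn}
A function $q$ on the pairs $x \in A \subseteq X$ is \textbf{normalized} at a menu $A$ if
\begin{equation}\label{normalized}
\sum_{x \in A} q(x,A)=1-\sum_{x \in A}\sum_{B \supsetneq A} q(x,B),
\end{equation}
and it is \textbf{balanced} at $A$ if
\begin{equation}\label{balanced}
\sum_{x \in A} q(x,A)=\mathbf{1}\{A=X\}+\sum_{y \in X\setminus A} q(y,A\cup\{y\}).
\end{equation}
\end{dfn}

Normalization says that the implied choice probabilities $\sum_{B \supseteq A}q(x,B)$ sum to one over $x \in A$. Balance is Equation \ref{Q2} when $A \neq X$ and Equation \ref{Q3} when $A=X$. We have written the two conditions so as to display what they share. The left side is the total weight at $A$, and the right side involves $q$ only at strict supersets of $A$.

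\begin{lem}\label{key}
The following hold.
\begin{enumerate}
\item For every $\nu \in \Delta(\mathcal{L}(X))$, the function $q_\nu$ is both normalized and balanced at every menu, and
\begin{equation}\label{pq}
p_\nu(x,A)=\sum_{B \supseteq A} q_\nu(x,B) \quad \forall x \in A \subseteq X.
\end{equation}
\item If $q \geq 0$ and, at each menu, $q$ is normalized or balanced, then $q=q_\nu$ for some $\nu \in \Delta(\mathcal{L}(X))$.
\end{enumerate}
\end{lem}

The first part is read off from the deletion process. In the second part, the condition which holds may change from menu to menu. To obtain $\nu$, we delete from each remaining set $A$ with probabilities proportional to $q(\cdot,A)$. Then $q_\nu(\cdot,A)$ and $q(\cdot,A)$ can differ only in scale. Once the two functions agree above $A$, either one of Equations \ref{normalized} and \ref{balanced} makes the scales agree as well.

A solution of the first program gives a non-negative M\"obius inverse which is normalized everywhere. A solution of the second is normalized at observed menus and balanced at the others. The lemma therefore applies to both as they stand, and we obtain the main theorem.

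\begin{thm}[{\citealp[Theorem 3.3]{turansick2025}}]\label{main}
For any collection of menus $\mathcal{X}$ and any random choice rule $p$ on $\mathcal{X}$, these statements are equivalent.
\begin{enumerate}
\item $p$ is stochastically rationalizable.
\item Equations \ref{P1}--\ref{P3} have a solution $\tilde p$.
\item Equations \ref{Q1}--\ref{Q4} have a solution $\tilde q$.
\end{enumerate}
\end{thm}

When every menu is observed, the first program has no variables, and the equivalence of the first two statements is Falmagne's theorem.

\subsection{Monotone Choice}

Suppose that $X$ carries a strict partial order $\rhd$, and let $U(x)=\{y : y \rhd x\}$.

\begin{dfn}
A random choice rule is \textbf{stochastically rationalizable by monotone utilities} if it is rationalized by a distribution supported on linear orders which extend $\rhd$.
\end{dfn}

\cite{turansick2025} captures this restriction with the constraints
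\begin{equation}\label{mono}
\sum_{A \,:\, x \in A,\ A \cap U(x) \neq \emptyset} \tilde q(x,A)=0 \quad \forall x \text{ with } U(x) \neq \emptyset.
\end{equation}

\begin{prop}[{\citealp[Proposition 3.2]{turansick2025}}]\label{monoprop}
A random choice rule is stochastically rationalizable by monotone utilities if and only if Equations \ref{Q1}--\ref{Q4} and \ref{mono} have a common solution.
\end{prop}

The original proof calls on a characterization from \cite{kashaev2023}. We can do without it. By Lemma \ref{key}, every solution of the second program is some $q_\nu$, and the left side of Equation \ref{mono} is then the probability that $x$ is ranked above an alternative which dominates it.

\section{Axiomatics}\label{axiomatics}

\cite{turansick2025} also characterizes random utility by an axiom which does not mention preferences. We recall its terms.

\begin{dfn}
An \textbf{assignment} is a real function $a$ on the pairs $x \in A \in \mathcal{X}$. A \textbf{capacity} is a function $c:2^X \to \mathbb{R}$ with $c(\emptyset)=0$. The pair $(a,c)$ is \textbf{feasible} given $p$ if
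\[
a \cdot p := \sum_{A \in \mathcal{X}}\sum_{x \in A} a(x,A)p(x,A) \leq c(X),
\]
and it is \textbf{locally feasible} if
\[
g_a(x,A):=\sum_{B \in \mathcal{X} \,:\, x \in B \subseteq A} a(x,B) \leq c(A)-c(A\setminus\{x\}) \quad \forall x \in A \subseteq X.
\]
\end{dfn}

\begin{thm}[{\citealp[Theorem 4.2]{turansick2025}}]\label{axiom}
A random choice rule $p$ is stochastically rationalizable if and only if local feasibility of a pair $(a,c)$ implies its feasibility given $p$.
\end{thm}

The original proof applies Farkas's lemma to a version of the second program, and so it rests on both Falmagne's theorem and inflow equals outflow. The deletion process gives a proof which uses neither of these, nor Lemma \ref{key}. Suppose that an agent is paid $a(x,B)$ for choosing $x$ from $B$. Deleting $x$ from the remaining set $A$ settles her choice from each menu $B$ with $x \in B \subseteq A$, and so earns her $g_a(x,A)$. Local feasibility makes $c(A)$ an upper bound on what she can earn from $A$ onward. Conversely, the most that she can earn from $A$ onward is itself a locally feasible capacity. The axiom thus says that no assignment pays more under $p$ than under the best linear order, which is the separation condition behind \cite{mcfadden1990}.

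\section{Discussion}\label{discussion}

Of the three steps in Section \ref{current}, our proof of Theorem \ref{main} omits the first two and replaces the third by Lemma \ref{key}. The equivalence between rationalizability and the second program uses no outside result and no alternating sum. Inclusion--exclusion enters only because the first program is written in terms of it.

The omitted steps can be carried out more briefly than in \cite{turansick2025}, for instance by summing outflow minus inflow over all supersets of a menu and then inducting. Even so, the flow must still be decomposed afterward. That decomposition is the special case of Lemma \ref{key} in which $q$ is balanced everywhere, and our proof of the general case is no longer than it would be for this special case. That a solution of either program yields a flow now comes as a consequence, since every $q_\nu$ is balanced.

\subsection{Related Literature}

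The characterizations proved here are all due to \cite{turansick2025}, and our proofs draw on two lines of work. The first concerns Falmagne's theorem. The interpretation of the polynomials in the first part of Lemma \ref{key} is classical. \cite{falmagne1978} and \cite{barbera1986} build a distribution recursively from ratios of the polynomials, after establishing inflow equals outflow. \cite{monderer1992} derives the theorem from the characterization of random order values in \cite{weber1988}, which uses a similar construction. The distribution in our proof is, in substance, the one in these papers. \cite{suleymanov2024} studies it under the name of branching-independent random utility, and distributions of this product form are called L-decomposable in the statistics of rankings \citep{csiszar2007}. Normalizing a flow at each node to obtain a Markov process with that flow is also the standard way to recover a policy from an occupation measure \citep{puterman1994}. What is new, to our knowledge, is the observation that normalization can stand in for balance, menu by menu, in checking this construction.

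The second line concerns the geometry of the model. \cite{fiorini2004} identifies the random utility polytope with a flow polytope; \cite{doignon2022} give an account of his argument. \cite{davisstober2018} use flow polytopes as extended formulations of order polytopes. \cite{kono2023} use flows to treat unobservable alternatives and obtain a counterpart of Turansick's lemma. \cite{chang2026} develop testing algorithms from the half-space and flow formulations. In particular, they optimize linear functions over the polytope by a shortest path computation on subsets. The recursion in our proof of Theorem \ref{axiom} is a dynamic program of this kind, which goes back to \cite{heldkarp1962}. The separation step in that proof is the one with which \cite{stoye2019} proves the theorem of \cite{mcfadden1990}.

\appendix

\section{Preliminary Results}

\subsection{Proof of Lemma \ref{key}}

\emph{Part 1.} An alternative $x \in A$ is best in $A$ exactly when the set from which it is deleted contains $A$. This gives Equation \ref{pq}. Summing that equation over $x \in A$ shows that $q_\nu$ is normalized at $A$. For $q=q_\nu$, both sides of Equation \ref{balanced} equal the probability of visiting $A$. The left side counts visits by the next deletion, and the right side counts them by the previous deletion, or by the start of the process if $A=X$.

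\medskip
\noindent\emph{Part 2.} For each menu $A$, choose a probability distribution $\sigma(\cdot,A)$ on $A$ of which $q(\cdot,A)$ is a multiple. This is possible because $q \geq 0$; if $q(\cdot,A)=0$, any distribution will do. Start from $X$ and, whenever the remaining set is $A$, delete $x$ with probability $\sigma(x,A)$, regardless of the past. Rank the alternatives in order of deletion, and let $\nu$ be the law of this ranking. Then $q_\nu(\cdot,A)$ is also a multiple of $\sigma(\cdot,A)$, the factor being the probability of visiting $A$. Hence $q(\cdot,A)=q_\nu(\cdot,A)$ whenever these two vectors have the same sum.

Suppose that $q \neq q_\nu$, and let $A$ be a largest menu with $q(\cdot,A)\neq q_\nu(\cdot,A)$. At $A$, the function $q$ satisfies Equation \ref{normalized} or Equation \ref{balanced}, and by Part 1 the function $q_\nu$ satisfies the same equation. The right side of that equation involves only strict supersets of $A$, where $q$ and $q_\nu$ agree. So $q(\cdot,A)$ and $q_\nu(\cdot,A)$ have the same sum and are therefore equal, a contradiction. \qed

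\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\emph{1 implies 2 and 3.} Let $\nu$ rationalize $p$. By Part 1 of Lemma \ref{key}, $\tilde q=q_\nu$ solves Equations \ref{Q1}--\ref{Q4}. Set $\tilde p=p_\nu$ on unobserved menus. Equations \ref{P1} and \ref{P3} hold because these are probabilities. By Equations \ref{mobius} and \ref{pq}, the left side of Equation \ref{P2} is $q_\nu(x,A) \geq 0$.

\medskip
\noindent\emph{2 implies 1.} Let $f$ equal $p$ on observed menus and $\tilde p$ on the others, and let $q$ be its M\"obius inverse. Equation \ref{P2} says that $q \geq 0$. Since $f(x,A)=\sum_{B \supseteq A}q(x,B)$ sums to one on every menu, $q$ is normalized everywhere. Lemma \ref{key} gives $q=q_\nu$ for some $\nu$. By Equation \ref{pq}, $f=p_\nu$, so $\nu$ rationalizes $p$.

\medskip
\noindent\emph{3 implies 1.} Let $\tilde q \geq 0$ be a solution. Summing Equation \ref{Q1} over $x \in A$ shows that $\tilde q$ is normalized at each observed menu. By Equations \ref{Q2} and \ref{Q3}, it is balanced at each unobserved menu. Lemma \ref{key} gives $\tilde q=q_\nu$ for some $\nu$. By Equations \ref{Q1} and \ref{pq}, $\nu$ rationalizes $p$. \qed

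\subsection{Proof of Proposition \ref{monoprop}}

Appendix \ref{mainproof} shows that the solutions of Equations \ref{Q1}--\ref{Q4} are exactly the functions $q_\nu$ for which $\nu$ rationalizes $p$. For $\tilde q=q_\nu$, the left side of Equation \ref{mono} is the probability that $x$ is deleted while a member of $U(x)$ remains, that is, the probability that $x \succ y$ for some $y \rhd x$. These probabilities all vanish if and only if every order in the support of $\nu$ extends $\rhd$. \qed

\subsection{Proof of Theorem \ref{axiom}}

For a linear order $x_1 \succ \dots \succ x_n$ on $X$, let $A_i=\{x_i,\dots,x_n\}$, and let $p_\succ$ be the rule on $\mathcal{X}$ which always selects the $\succ$-best alternative. The alternative $x_i$ is best in $B$ exactly when $x_i \in B \subseteq A_i$. Hence, for every assignment $a$,
\begin{equation}\label{path}
a \cdot p_\succ=\sum_{i=1}^n g_a(x_i,A_i).
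\end{equation}
By definition, $p$ is stochastically rationalizable if and only if it lies in the convex hull of the rules $p_\succ$.

Suppose that $p$ lies in this hull and that $(a,c)$ is locally feasible. The $i$th term in Equation \ref{path} is at most $c(A_i)-c(A_i\setminus\{x_i\})$. These bounds telescope, so $a \cdot p_\succ \leq c(X)$ for every $\succ$. Averaging gives $a \cdot p \leq c(X)$.

Suppose instead that $p$ lies outside the hull. A point outside a compact convex subset of Euclidean space can be strictly separated from it, so some assignment $a$ has $a \cdot p > a \cdot p_\succ$ for every $\succ$. Define $c(\emptyset)=0$ and, recursively for each menu $A$,
\[
c(A)=\max_{x \in A}\big[g_a(x,A)+c(A\setminus\{x\})\big].
\]
Then $(a,c)$ is locally feasible. Starting from $X$ and deleting a maximizer at each stage produces an order $\succ$ for which the sum in Equation \ref{path} equals $c(X)$. Thus $c(X)=a \cdot p_\succ < a \cdot p$, and $(a,c)$ is not feasible given $p$. \qed

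\end{document}
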